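\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\hh}{\mathsf h}
\newcommand{\AAA}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title[Nodal solutions for the Yamabe problem with boundary]{Existence and multiplicity of nodal solutions for the Yamabe problem on manifolds with boundary}
\author{Claude}
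\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C21, 35J60, 58J05}
\keywords{Escobar problem, manifolds with boundary, nodal solutions, Borsuk--Ulam theorem}

\begin{document}

\begin{abstract}
Let $(M,g)$ be a positive compact Riemannian manifold with boundary, of dimension $n\ge3$. We consider the conformally invariant problem
\[
\begin{cases}
-\Delta_gu+c_nR_gu=n(n-2)|u|^{\frac4{n-2}}u&\text{in }M,\\
\partial_\nu u+\frac{n-2}2h_gu=b|u|^{\frac2{n-2}}u&\text{on }\partial M,
\end{cases}
\]
where $b$ is any real number. Clapp, Pellacci and Pistoia found a sign-changing solution when $n\ge7$ and the boundary has a nonumbilic point. We show that there are infinitely many if $n\le9$ or if $M$ is locally conformally flat, with no symmetry and no condition on the boundary. In the other cases we use the order $s$ to which $M$ is conformally flat along its boundary. There are infinitely many sign-changing solutions if $4s>n-2$, and there is one of least energy if $4s<n-2$. In particular, a sign-changing solution exists on every positive manifold whose dimension is not one of $10,14,18,\dots$
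\end{abstract}

\maketitle

\section{An overview and the statement of the main results}

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $n\ge3$ with nonempty boundary, and let $b\in\R$. We look for nodal, that is, sign-changing, solutions of
\begin{equation}\label{P}
\begin{cases}
-\Delta_gu+c_nR_gu=n(n-2)|u|^{p-2}u&\text{in }M,\\
\partial_\nu u+\frac{n-2}2h_gu=b|u|^{q-2}u&\text{on }\partial M.
\end{cases}
\end{equation}
Here $R_g$ is the scalar curvature, $h_g$ is the mean curvature, $\nu$ is the outward normal, and
\[
p:=\frac{2n}{n-2},\qquad q:=\frac{2(n-1)}{n-2},\qquad c_n:=\frac{n-2}{4(n-1)}.
\]
The manifold is always assumed to be \emph{positive}: the quadratic form $Q$ of the linear part of \eqref{P} is coercive on $H^1(M)$. The solutions are the critical points of
\[
J(u):=\frac12Q(u)-\frac{n(n-2)}p\int_M|u|^p\,dv_g-\frac bq\int_{\partial M}|u|^q\,d\sigma_g .
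\]
We write $\mu_1(M)$ for the infimum of $J$ on the Nehari manifold $\{u\neq0:J'(u)u=0\}$, and $\mu_2(M)$ for its infimum over the functions whose positive and negative parts both lie on that manifold.

\smallskip
A positive solution of \eqref{P} defines a conformal metric with constant scalar curvature and constant boundary mean curvature. After the work of Cherrier \cite{Che} and Escobar \cite{Esc}, Han and Li \cite{HL} showed that $\mu_1(M)$ is attained whenever
\begin{equation}\label{strict}
\mu_1(M)<\mu_1(B_b),
\end{equation}
where $B_b$ is the spherical cap on which a positive constant solves \eqref{P}. They, and later Chen, Ruan and Sun \cite{CRS}, verified this inequality in most cases.

Much less is known about nodal solutions. On the sphere there are infinitely many, thanks to its symmetries \cite{Ding,dPMPP}. On a closed manifold, Ammann and Humbert \cite{AH} found one by minimization, if $n\ge11$ and the manifold is not locally conformally flat. Premoselli and V\'etois \cite{PV} showed that this minimization fails near the round sphere when $n\le10$.

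For problem \eqref{P}, Clapp, Pellacci and Pistoia proved that $\mu_2(M)$ is attained if $n\ge7$ and $\partial M$ has a nonumbilic point. They did so for $b\ge0$ in \cite{CPP1} and for $b<0$ in \cite{CPP2}, which also describes an earlier result of Ho and Pyo for $b=0$. Their argument leaves out the dimensions $n\le6$ and all umbilic boundaries, and it yields a single pair of solutions. Infinitely many solutions of \eqref{P} were obtained in \cite{CPPcap} on the cap, by symmetry, for $b\ge0$ and certain $n\ge5$.

\smallskip
To state our results, we define the \emph{order} $s$ of the boundary. We set $s:=1$ if $\partial M$ has a nonumbilic point. Otherwise, $s$ is the least integer $s\ge2$ such that $\nabla^{s-2}W_g$ is nonzero at some point of $\partial M$, where $W_g$ is the Weyl tensor, and $s:=\infty$ if there is no such integer. This number is a conformal invariant.

\begin{theorem}\label{main}
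Let $b\in\R$ and assume one of the following:
\begin{itemize}
\item[$(a)$] $3\le n\le9$;
\item[$(b)$] $M$ is locally conformally flat;
\item[$(c)$] $4s>n-2$.
\end{itemize}
Then \eqref{P} has infinitely many nodal solutions. More precisely, there are nodal solutions $u_i$ and integers $k_i\ge1$ such that
\[
J(u_i)=\mu_1(M)+k_iS+\tau_i,\qquad 0<\tau_i\to0,\qquad \min_Mu_i\to-\infty,
\]
and $u_i$ converges in $L^1(M)$ to a least-energy positive solution. Here $S=\mu_1(\mathbb S^n)$ if $(a)$ or $(b)$ holds, and $S=\mu_1(B_b)$ otherwise.
\end{theorem}

Infinitely many of these solutions have distinct energies, so they are not related by conformal transformations. Thus the theorem also has content on the cap, where it covers every $n\ge3$ and every $b$. It applies as well to every positive smooth bounded domain in $\R^n$.

\begin{theorem}\label{least}
Let $b\in\R$. If $4s<n-2$, then $\mu_2(M)$ is attained by a nodal solution of \eqref{P}.
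\end{theorem}

The theorem of \cite{CPP1,CPP2} is the case $s=1$. Together, the two results settle the existence question except for one resonance.

\begin{corollary}\label{all}
Problem \eqref{P} has a nodal solution for every $b\in\R$, unless $n=4s+2\ge10$. In particular, it has one on every positive manifold of dimension $n\notin\{10,14,18,\dots\}$, and in every dimension if $\partial M$ has a nonumbilic point.
\end{corollary}

The solutions in Theorem \ref{main} look like a positive ground state minus many bubbles, as do those of del Pino, Musso, Pacard and Pistoia \cite{dPMPP} on the sphere. Each bubble raises the energy through its interaction with the ground state. This is what defeats minimization. But the bubbles lower the energy by attracting one another, and the second effect prevails when there are many of them, as Bahri and Coron \cite{BC} discovered for positive solutions.

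The proof has three steps. First, we carry out a finite-dimensional reduction whose estimates do not depend on the number $k$ of bubbles. The bubbles may have any positions and any relative sizes, and the ground state may be degenerate. This is achieved by measuring the error against a minimum of superharmonic functions. Second, a Borsuk--Ulam theorem gives a minimax level of the reduced energy that exceeds $\mu_1(M)+kS$ by a positive amount of order at most $1/\log k$. Third, we show that at this level no bubble sits on top of another, and that at least one bubble survives in the limit.

The number of bubbles was used as a large parameter by Wei and Yan \cite{WY}. The Borsuk--Ulam theorem that we need is a version with parameters of the one of Gromov \cite{Gro}; see also \cite{KHA,BZ}. Chen and Ma \cite{CM} recently obtained positive solutions on closed manifolds by intersecting a compact family of configurations with those that lie on a fiber of a piecewise linear map. We use the same device.

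\smallskip
The paper is arranged as follows. Section \ref{sec:var} describes the variational setting, and Section \ref{sec:bub} lists the properties that we require of the bubbles. Section \ref{sec:red} contains the reduction. In Section \ref{sec:PS} we produce a Palais--Smale sequence, and in Section \ref{sec:crit} we derive from it a criterion for multiplicity. In Section \ref{sec:test} we construct the bubbles and a test function, and we prove the main results. The topological lemma is proved in the Appendix.

\section{The variational setting}\label{sec:var}

Since $M$ is positive, a conformal change allows us to assume that $R_g>0$ and $h_g=0$. We give $H^1(M)$ the norm $\|u\|:=Q(u)^{1/2}$ and the corresponding product $\ip{\cdot}{\cdot}$. The notation $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

It is convenient to treat the interior and the boundary at once. Let $dm:=dv_g+d\sigma_g$. \emph{Integrals in which no measure is shown are taken with respect to $m$.} Set
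\[
P:=p,\quad f(t):=n(n-2)|t|^{p-2}t\quad\text{in }M\setminus\partial M,\qquad
P:=q,\quad f(t):=b|t|^{q-2}t\quad\text{on }\partial M,
\]
and $\Phi(t):=tf(t)/P$. Let $G$ be the Neumann Green function of $-\Delta_g+c_nR_g$, and let $\G\varphi(x):=\int G(x,\cdot)\varphi$. Then
\[
J(u)=\tfrac12\|u\|^2-\int\Phi(u),\qquad \nabla J(u)=u-\G f(u),\qquad \ip{\G\varphi}{v}=\int\varphi v .
\]
For bounded $\varphi$, the last formula defines $\ip{\G\varphi}{v}$ for all $v\in L^1(m)$. We use the standard estimates
\begin{equation}\label{green}
G(x,y)\asymp d(x,y)^{2-n},\qquad
|G(x,y)-G(x',y)|\le Cd(x,x')^{\frac12}\big(d(x,y)^{\frac32-n}+d(x',y)^{\frac32-n}\big).
\end{equation}
We also use that the blow-ups of $G$ converge, off the diagonal, to the Green function of $\R^n$ or to the Neumann Green function of $\R^n_+$.

A \emph{potential} is a positive function $\omega\in H^1(M)\cap C(M)$ such that $\ip{\omega}{v}\ge0$ for all $v\ge0$. Positive constants are potentials, and so are sums and minima of potentials.

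\begin{lemma}\label{pot}
The following hold for every potential $\omega$.
\begin{itemize}
\item[$(a)$] $\G(\varphi\omega)\le C\|\G\varphi\|_\infty\,\omega$ for every bounded $\varphi\ge0$.
\item[$(b)$] If $|v|\le\omega$, then $\G|v|\le Cr\omega+C_r\int|v|$ for every $r>0$.
\item[$(c)$] $\G(\omega^{P-1})\le C(\|\omega\|^{p-2}+\|\omega\|^{q-2})\,\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{green} and the triangle inequality, $G$ satisfies the 3G inequality (cf.\ \cite{CFZ})
\[
G(x,y)G(y,y')\le CG(x,y')\big(G(x,y)+G(y,y')\big).
\]
Since $\omega$ is the Green potential of a nonnegative measure, this gives $(a)$. For $(b)$ at the point $x$, apply $(a)$ with $\varphi=\one_{B(x,r)}$, and use that $G(x,\cdot)\le C_r$ outside this ball.

For $(c)$, let $\varphi\ge0$ be bounded and nonzero, $\gamma:=\G\varphi$ and $I:=\int\varphi\omega$. For $t>0$ the function $\omega_t:=\min\{\omega,t\gamma\}$ is a potential, so $\|\omega_t\|^2\le\ip{\omega_t}{t\gamma}\le tI$. Sobolev's inequality gives $\int_{\{\omega>t\gamma\}}\gamma^p\,dv_g\le C(I/t)^{p/2}$. We sum over $t=2^{-i}t_0$, $i\ge1$, and use $p>2$ to get
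\[
\int_M\gamma\,\omega^{p-1}dv_g\le CI^{p/2}t_0^{p/2-1}+t_0^{-1}\int_{\{\omega>t_0\gamma\}}\omega^p\,dv_g .
\]
For $t_0=\|\omega\|^2/I$ the right-hand side is at most $C\|\omega\|^{p-2}I$. The trace inequality gives the same bound on $\partial M$, with $q$ in place of $p$. As $\int\varphi\,\G(\omega^{P-1})=\int\gamma\,\omega^{P-1}$ and $\varphi$ is arbitrary, $(c)$ follows.
\end{proof}

There are two model problems. The first is posed on $\mathbb H=\R^n$, and for it we set $T:=0$ and $S:=\mu_1(\mathbb S^n)$. The second is posed on $\mathbb H=\R^n_+$, and for it we set $T:=-b/(n-2)$ and $S:=\mu_1(B_b)$. Their positive solutions of energy $S$ are
\[
\Upsilon_{\xi,\eps}(y):=\Big(\frac{\eps}{\eps^2+|y-\xi-T\eps e_n|^2}\Big)^{\frac{n-2}2},\qquad \eps>0,
\]
with $\xi\in\R^n$ or $\xi\in\partial\R^n_+$, respectively. We write $\Upsilon:=\Upsilon_{0,1}$. These solutions are nondegenerate: the finite-energy kernel of the linearized problem is spanned by their derivatives with respect to $\xi$ and $\eps$; see \cite{BE} and \cite[Lemma 2.1]{GKMW}. Computing the flux at infinity, we find
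\begin{equation}\label{flux}
\int_{\mathbb H}f(\Upsilon_{\xi,\eps})=\gamma\,\eps^{\frac{n-2}2}\qquad\text{with a constant }\gamma>0 .
\end{equation}

The next lemma takes care of the possible degeneracy of the ground states.

\begin{lemma}\label{ground}
Assume that \eqref{strict} holds or that $M$ is conformally equivalent to $B_b$. There are a finite-dimensional manifold $\W$ of positive continuous functions, a finite-dimensional space $E$ of smooth functions, and subspaces $E_w\subset E$ depending smoothly on $w\in\W$, with the following properties for all small $\lambda>0$.
\begin{itemize}
\item[$(i)$] The function $\iota(w):=J(w)-\mu_1(M)$ is nonnegative on $\W$, the set $\{\iota\le\lambda\}$ is compact, and $\{\iota=0\}$ is a nonempty set of solutions of \eqref{P}.
\item[$(ii)$] $\nabla J(w)\in E_w$ for $w\in\W$, and $J''(w)$ is nondegenerate on $E_w^\perp$ if $\iota(w)=0$.
\item[$(iii)$] If \eqref{strict} holds, then $T_w\W$ is complementary to $E_w^\perp$, and $\iota$ has no critical value in $(0,\lambda]$.
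\item[$(iv)$] If $M$ is a cap, then $\W$ is a single point $w$, and every $u\in H^1(M)$ with $\nabla J(u)\in E$ and $\int|u-w|\le\lambda$ solves \eqref{P}.
\end{itemize}
\end{lemma}

\begin{proof}
Assume \eqref{strict}. Nonnegative Palais--Smale sequences are precompact below the level $\mu_1(B_b)$ \cite[Lemma 2.1]{CRS}. So the set $\mathcal K$ of positive solutions with energy $\mu_1(M)$ is nonempty and compact in $H^1(M)$. By the regularity theory of \cite{Che}, it is compact in $C(M)$. For $w\in\mathcal K$,
\[
J''(w)[w,w]=-(q-2)\|w\|^2-(p-q)n(n-2)\int_Mw^p\,dv_g<0 .
\]
Let $E$ be spanned by so many Neumann eigenfunctions that $J''(w)$ is positive definite on $E^\perp$ for all $w\in\mathcal K$. Set $E_w:=\{e\in E:\ip ew=0\}$. Then $E_w^\perp=\R w\oplus E^\perp$, and $J''(w)$ is nondegenerate on this space.

The equations $\nabla J(w)\in E$ and $\ip{\nabla J(w)}w=0$ are real-analytic on the set of positive functions in $C(M)$. At $w\in\mathcal K$ their linearization, restricted to $E_w^\perp$, is injective and Fredholm of index zero. Hence, near $\mathcal K$ they define an analytic manifold whose tangent spaces are complementary to $E_w^\perp$. We let $\W$ be a small relatively compact neighborhood of $\mathcal K$ in it. Since $\W$ lies in the Nehari manifold, $(i)$ holds with $\{\iota=0\}=\mathcal K$. The last assertion of $(iii)$ follows from the \L ojasiewicz inequality for the analytic function $\iota$.

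If $M$ is a cap, we take a ground state $w$ and $E=E_w:=\ker J''(w)$. The conformal group of $M$ acts on $H^1(M)$ and preserves both $J$ and the scalar product. By nondegeneracy, each $e\in E$ is $Y_ew$ for an infinitesimal generator $Y_e$ that depends linearly on $e$. If $\nabla J(u)=e$, then $u$ is of class $C^2$ and
\[
0=J'(u)[Y_eu]=-\ip{Y_ee}{u}=\|e\|^2-\ip{Y_ee}{u-w}\ge\|e\|^2\Big(1-C\int|u-w|\Big).
\]
This proves $(iv)$.
\end{proof}

\section{Families of bubbles}\label{sec:bub}

We consider two types of bubbles. For the \emph{interior type}, the set of centers is $X:=M\setminus\partial M$ and the model is $\R^n$. For the \emph{boundary type}, $X:=\partial M$ and the model is $\R^n_+$. Let $\ell:=\dim X$ and $d_x:=d(x,\partial M)$. For $z=(x,\eps)\in X\times(0,1)$ we put
\[
a:=\eps^{\frac{n-2}2},\qquad
t_z:=\begin{cases}1+a\,d_x^{2-n}&\text{(interior type)},\\ 1&\text{(boundary type)},\end{cases}
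\]
\[
D_z:=\Big(\frac{\eps}{\eps^2+d(x,\cdot)^2}\Big)^{\frac{n-2}2},\qquad \Gamma_z:=\G(D_z^{P-1}).
\]
We call $z$ \emph{small} if $at_z$ is small. In this section $o(1)$ refers to $at_z\to0$. A \emph{core} is a ball $B(x,K\eps)$ with $K$ fixed but arbitrary. We use the derivatives $\partial_0:=\frac2{n-2}\eps\partial_\eps$ and $\partial_l:=\eps\partial_{x_l}$, $1\le l\le\ell$, so that $\partial_0a=a$. For two parameters $z_i,z_j$ we abbreviate $D_{z_j}$ to $D_j$, and so on.

Direct integration with \eqref{green} shows that the potential $\Gamma_z$ satisfies $\Gamma_z\asymp D_z$, and that
\[
\int D_j^{P-1}D_i\asymp I_{ij}:=\Big(\frac{\eps_i\eps_j}{\eps_i^2+\eps_j^2+d(x_i,x_j)^2}\Big)^{\frac{n-2}2}.
\]
It also shows that $\G(D_z^{P-2})\le C$, and that the part of this integral over $M\setminus B(x,K\eps)$ is at most $C/K$. So Lemma \ref{pot}$(a)$ gives, for every potential $\omega$,
\begin{equation}\label{kato}
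\G(D_z^{P-2}\omega)\le C\omega,\qquad \G\big(D_z^{P-2}\omega\one_{M\setminus B(x,K\eps)}\big)\le CK^{-1}\omega .
\end{equation}
Let $\theta_z(\omega):=\int D_z^{P-1}\omega$. Then
\begin{equation}\label{theta}
\theta_z(\omega)D_z\le C\omega,\qquad \int_{M\setminus B(x,K\eps)}D_z^{P-1}\omega\le CK^{-1}\theta_z(\omega).
\end{equation}
The first inequality follows from \eqref{kato} and $D_z(y)D_z(y')\le CG(y,y')$. The second follows by integrating \eqref{kato} against $D_z^{P-1}$.

\begin{definition}\label{def}
A \emph{profile} is a smooth family of functions $\delta_z\in C(M)$, defined for small $z$, such that:
\begin{itemize}
\item $\delta_z\asymp D_z$, and every derivative $\partial^\alpha\delta_z$ is $O(D_z)$;
\item in coordinates centered at $x$ and dilated by $1/\eps$, every $a\,\partial^\alpha\delta_z$ converges uniformly on cores to the corresponding derivative of $\Upsilon_{\xi,\eps}$ at $(0,1)$.
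\end{itemize}
We then write
\[
\rho_z:=f(\delta_z),\qquad U_z:=\G\rho_z,\qquad H_z:=U_z-\delta_z,\qquad Z_l:=\partial_lU_z=\G(\partial_l\rho_z).
\]
A profile is a \emph{family of bubbles} if, in addition:
\begin{itemize}
\item[(B1)] $|H_z|\le Ct_z$, and $H_z=\kappa_z+o(t_z)$ on cores, for some number $\kappa_z\asymp t_z-1$;
\item[(B2)] $\int\big(\frac12\rho_z\delta_z-\Phi(\delta_z)\big)=S+o(at_z)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{inter}
If $\delta_z$ is a profile, then so is $U_z$. Moreover, for each $\eta>0$ there is $K$ with the following property. If $z_i,z_j$ are small enough and $\eps_i+d(x_i,x_j)>K\eps_j$, then $\ip{U_j}{U_i}\asymp I_{ij}$ and
\[
|\ip{\partial_0U_j}{U_i}-\ip{U_j}{U_i}|\le\eta I_{ij}.
\]
\end{lemma}

\begin{proof}
We have $\partial^\alpha\rho_z=O(D_z^{P-1})$, so $\partial^\alpha U_z=O(D_z)$. The convergence on cores follows from that of the blow-ups of $G$, together with \eqref{kato} for $\omega=\Gamma_z$.

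By \eqref{flux} and \eqref{theta}, both $\rho_z$ and $\partial_0\rho_z$ have integral $(\gamma+o(1))a$, and their mass outside $B(x,K'\eps)$ is $O(a/K')$. Let $d(x,y)\ge K\eps$ with $K\gg K'\gg1$. By \eqref{green}, $G(y,\cdot)$ is almost constant on $B(x,K'\eps)$. By \eqref{kato}, the complement of this ball contributes $O(D_z(y)/K')$ to $U_z(y)$. Hence $U_z(y)\ge\frac\gamma2aG(x,y)$, and therefore $U_z\asymp D_z$.

Integrating \eqref{green} shows that the oscillation of $U_i$ on $B(x_j,K'\eps_j)$ is at most $C(K'/K)^{1/2}D_i(x_j)$. By \eqref{theta} with $\omega=\Gamma_i$, the complement of this ball contributes $O(I_{ij}/K')$ to $\int\rho_jU_i$ and to $\int\partial_0\rho_j\,U_i$. So both integrals are $\gamma a_jU_i(x_j)$ up to an arbitrarily small multiple of $I_{ij}$. Finally, $a_jU_i(x_j)\asymp I_{ij}$.
\end{proof}

The Gram matrix of $Z_0,\dots,Z_\ell$ converges to that of the model, which is invertible.

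\begin{lemma}\label{one}
Let $\delta_z$ be a profile. There is $C$ such that, for $z$ small, for every potential $\omega$ and for every $v\in C(M)$, the relations
\[
v-\G(f'(\delta_z)v)=\psi+\sum_lc_lZ_l,\qquad \ip v{Z_l}=0\quad(0\le l\le\ell)
\]
imply $\sup|v|/\omega+|c|/\theta_z(\omega)\le C\sup|\psi|/\omega$.
\end{lemma}

\begin{proof}
Otherwise, there is a sequence with $at_z\to0$, $\sup|v|/\omega+|c|/\theta=1$ and $\psi=o(\omega)$, where $\theta:=\theta_z(\omega)$. Let $\hat v(y):=a\theta^{-1}v(\eps y)$ in coordinates centered at $x$. By \eqref{theta}, these functions are bounded in $L^1(\Upsilon^{P-1}dm)$ and have uniformly small tails there.

By \eqref{kato}, the sources outside a large core have a small effect on the equation. Inside the core, the rescaled Green operator is compact in $L^1$, uniformly along the sequence, by \eqref{green}. Hence a subsequence of $\hat v$ converges in $L^1(\Upsilon^{P-1}dm)$. The limit solves the corresponding integral equation on $\mathbb H$, with multipliers $\lim c_l/\theta$, and it satisfies the orthogonality conditions.

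On the sphere or the cap this limit is an $L^1$ solution of an integral equation with a weakly singular kernel, so it is smooth. Testing with the kernel of the linearized problem shows that the multipliers vanish. By nondegeneracy, the limit vanishes too. Thus $c=o(\theta)$ and $\int D_z^{P-1}|v|=o(\theta)$.

Now fix $y\in M$ and split the integral $\G(D_z^{P-2}|v|)(y)$. The regions $M\setminus B(x,K\eps)$ and $B(y,\eps/K)$ contribute at most $C\omega(y)/K$, by \eqref{kato} and Lemma \ref{pot}$(a)$. On the remaining region, $G(y,\cdot)\le C_KD_z(y)D_z$. Its contribution is therefore $o(\theta)D_z(y)=o(\omega(y))$. The equation now gives $v=o(\omega)$, a contradiction.
\end{proof}

By \eqref{kato}, the lemma remains true if $f'(\delta_z)$ is replaced by a function that is $O(D_z^{P-2})$ on $M$ and equals $f'(\delta_z)+o(D_z^{P-2})$ on cores.

\section{A reduction that is uniform in the number of bubbles}\label{sec:red}

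Throughout Sections \ref{sec:red}--\ref{sec:crit} we assume the hypothesis of Lemma \ref{ground}, and we fix a family of bubbles. For $w\in\W$ and $\z=(z_1,\dots,z_k)$ we set
\[
\Sigma:=\sum_jU_j,\qquad A:=\sum_ja_j,\qquad \theta_j:=a_jt_j+\sum_{i\ne j}I_{ij},\qquad \Theta:=\sum_j\theta_j .
\]
We write $Z_{jl}$ for $Z_l$ at $z_j$. \emph{Constants do not depend on $k$ or $j$. The symbol $o(1)$ denotes a quantity that tends to zero as $\Theta+\iota(w)\to0$, uniformly in $k$ and $j$.}

\subsection{The weight}
Define the potentials and the sets
\[
\omega_j:=\min\{\Gamma_j,t_j\}+\sum_{i\ne j}\Gamma_i,\qquad \omega:=\min_j\omega_j,\qquad M_j:=\{\Gamma_j>\omega_j\},\qquad M_0:=M\setminus\bigcup_jM_j .
\]
On $M_j$ we have $\omega=\omega_j\ge t_j\ge1$, and the sets $M_j$ are disjoint. At any point $y$, the sum of those $\Gamma_i(y)$ with $y\notin M_i$ is at most $2\omega(y)$. Moreover,
\begin{equation}\label{weight}
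\int D_j^{P-1}\omega_j\asymp\theta_j,\qquad A\le C\omega,\qquad \int\omega\le\sum_j\int\Gamma_j\le CA .
\end{equation}
Since $\omega$ is a potential and $\omega\le\sum_j\Gamma_j$, we get the key bound
\begin{equation}\label{key}
\|\omega\|^2\le\sum_j\ip{\omega}{\Gamma_j}=\sum_j\int D_j^{P-1}\omega\le C\Theta .
\end{equation}
So $\G(\omega^{P-1})=o(\omega)$, by Lemma \ref{pot}$(c)$.

We call a function $\varphi$ \emph{$j$-negligible} if, for every $\eta>0$,
\[
|\varphi|\le\eta\Big(\omega+D_j^{P-2}\omega_j+\sum_{i\ne j}D_i^{P-1}\Big)+C_\eta\,\omega^{P-1}.
\]
By Lemma \ref{pot} and \eqref{kato}, $\G$ maps the expression in parentheses to a function that is at most $C\omega_j$. Hence every $j$-negligible function satisfies
\begin{equation}\label{negl}
\G|\varphi|=o(\omega_j),\qquad \int D_j|\varphi|\le C\int D_j^{P-1}\G|\varphi|=o(\theta_j).
\end{equation}

Fix $N$ and let $u=w-\Sigma+\phi$ with $|\phi|\le N\omega$. By (B1),
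\begin{equation}\label{near}
|u+\delta_j|\le C_N(t_j+\omega_j)\ \text{ in }M,\qquad |u+\delta_j|\le C_N\omega\ \text{ in }M_j,\qquad |u-w|\le C_N\omega\ \text{ in }M_0 .
\end{equation}
With $\mathcal R(u):=f(u)-f(w)+\sum_i\rho_i$, we have
\begin{equation}\label{grad}
\nabla J(u)=\nabla J(w)+\phi-\G\mathcal R(u).
\end{equation}

\begin{lemma}\label{est}
For every $j$, the following functions are $j$-negligible:
\begin{align}
&\big(f'(u)-f'(w)-f'(\delta_j)\big)\,\omega,\label{N1}\\
&\mathcal R(u)-f'(\delta_j)(u+\delta_j)\one_{M_j}-f'(w)(u-w)\one_{M_0}.\label{N2}
\end{align}
Furthermore,
\begin{gather}
\int D_j\,\omega+\int_{M\setminus M_j}D_j^{P-1}(t_j+\omega_j)=o(\theta_j),\label{I1}\\
\int|f'(u)-f'(w)|\,\omega=o(A),\qquad \int\Big(1+\sum_i\Gamma_i\Big)^{P-2}\omega^2=o(\Theta).\label{I2}
\end{gather}
\end{lemma}

\begin{proof}
For $r,\sigma\ge0$ and $|t|\le C_N\sigma$ we have the elementary inequalities
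\[
|f'(\pm r+t)-f'(r)|\le\eta r^{P-2}+C_\eta\sigma^{P-2},\qquad r^{P-2}\sigma+r\sigma^{P-2}\le\eta r^{P-1}+C_\eta\sigma^{P-1}.
\]
We use them with $\sigma=\omega$, together with \eqref{near}. On $M_0$ we apply the first one with $r=w$, and on $M_j$ we apply it with $r=\delta_j$. On $M_i$, $i\neq j$, both functions are $O(D_i^{P-2}\omega)$, and we apply the second one. The remaining terms are $O(\omega^{P-1})$, because $\omega\ge1$ outside $M_0$ and the sum of the $\Gamma_i$ that do not dominate is at most $2\omega$. This proves the first assertion.

The same argument gives
\[
|f'(u)-f'(w)|\,\omega\le\eta\Big(\omega+\sum_iD_i^{P-1}\Big)+C_\eta\omega^{P-1}.
\]
Since $\int\omega^{P-1}\le C\int\G(\omega^{P-1})=o(A)$, the first estimate in \eqref{I2} follows. The integrand of the second one is at most $\eta(1+\sum_iD_i^{P-1})\omega+C_\eta\omega^P$. Its integral is at most $C\eta\Theta+C_\eta\Theta^{q/2}$, by \eqref{weight} and \eqref{key}.

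As for \eqref{I1}, Lemma \ref{pot}$(b)$ gives $\int D_j\omega\le C\int D_j^{P-1}\G\omega\le Cr\theta_j+C_ra_jA$ for every $r>0$. Next, $D_j^{P-2}\omega_j$ is $O(\omega^{P-1})$ on $M_0$, and it is $O(\omega^{P-2}D_i)$ on $M_i$, $i\ne j$. So $D_j^{P-2}\omega_j\one_{M\setminus M_j}$ is $j$-negligible, and \eqref{negl} applies. Finally, on $B(x_j,K\eps_j)\setminus M_j$ we have $1\le\omega_j/\Gamma_j\le C_Ka_j\omega_j$. Hence
\[
\int_{M\setminus M_j}D_j^{P-1}\le Ca_j/K+C_Ka_j\theta_j
\]
for every $K$, and this integral is $o(a_j)$.
\end{proof}

\subsection{The reduction}
Let $\pi_w$ be the orthogonal projection onto $E_w$. Then $|\pi_w\Sigma|\le CA\le C\omega$. We set
\[
u_0:=w-\Sigma+\pi_w\Sigma,\qquad |v|_*:=\sup_M|v|/\omega ,
\]
and we let $\mathcal X$ be the space of continuous functions that are orthogonal to $E_w$ and to all $Z_{jl}$.

\begin{lemma}\label{lin}
If $\Theta+\iota(w)$ is small, then for every $\psi\in C(M)$ there are unique $v\in\mathcal X$, $e\in E_w$ and $c_{jl}\in\R$ such that
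\[
v-\G(f'(u_0)v)=\psi+e+\sum_{j,l}c_{jl}Z_{jl}.
\]
They satisfy $|v|_*+\|e\|/A+\max_{j,l}|c_{jl}|/\theta_j\le C|\psi|_*$.
\end{lemma}

\begin{proof}
The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that it fails along a sequence with $\Theta\to0$ and $w\to w_*$, $\iota(w_*)=0$. The number $k$ may vary. We normalize the left-hand side of the estimate to be $1$, so that $|\psi|_*\to0$.

By \eqref{weight} and \eqref{I2}, we have $v=\G(f'(w)v)+e+o(A)$ in $L^1(m)$, and $v/A$ is bounded in this space. The operator $\G$ is compact on $L^1(m)$. So a subsequence of $v/A$ converges in $L^1(m)$ to a function $\hat v\perp E_{w_*}$ with $\hat v-\G(f'(w_*)\hat v)\in E_{w_*}$. By bootstrapping, $\hat v$ is bounded and belongs to $H^1(M)$. Lemma \ref{ground}$(ii)$ gives $\hat v=0$. Thus $\int|v|+\|e\|=o(A)$, and Lemma \ref{pot}$(b)$ yields $\G(f'(w)v)+e=o(\omega)$.

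For each $j$ we have $\sum_{i\neq j}\sum_l|c_{il}Z_{il}|\le C\Theta\omega_j$. Using \eqref{N1}, we obtain
\[
v-\G(f'(\delta_j)v)=\sum_lc_{jl}Z_{jl}+o(\omega_j).
\]
Lemma \ref{one} gives $v=o(\omega_j)$ and $c_{jl}=o(\theta_j)$, uniformly in $j$. This contradicts the normalization.
\end{proof}

\begin{proposition}\label{red}
If $\Theta+\iota(w)$ is small, there is $v=v(w,\z)\in\mathcal X$ such that $u:=u_0+v$ satisfies
\begin{equation}\label{proj}
\nabla J(u)=e+\sum_{j,l}c_{jl}Z_{jl},\qquad e\in E_w,
\end{equation}
with $|v|_*\le C$, $|c_{jl}|\le C\theta_j$ and $\|e\|=o(1)$. The map $(w,\z)\mapsto u\in H^1(M)\cap C(M)$ is of class $C^1$, and it is invariant under permutations of the $z_j$.
\end{proposition}

\begin{proof}
By \eqref{grad}, we must solve the problem in Lemma \ref{lin} with
\[
\psi=\G\mathcal R(u_0)+\G\big(f(u_0+v)-f(u_0)-f'(u_0)v\big),
\]
because $\nabla J(w)$ and $\pi_w\Sigma$ belong to $E_w$. By \eqref{N2}, the first term is at most $C\omega_j$ for every $j$, hence at most $C\omega$. By \eqref{N1}, on any fixed ball $|v|_*\le N$ the second term is a Lipschitz function of $v$, with constant $o(1)$ for the norm $|\cdot|_*$. So there is a unique solution in a large fixed ball, and it lies in the interior of that ball.

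The linearized problem at this solution is a small perturbation of the one in Lemma \ref{lin}. The implicit function theorem in $C(M)$ gives the $C^1$ dependence in that space, and \eqref{proj} gives it in $H^1(M)$. The invariance follows from uniqueness.
\end{proof}

\subsection{The reduced energy}
With $u$ as in Proposition \ref{red}, we define
\[
F(w,\z):=J(u)-\mu_1(M)-kS,\qquad \alpha_j:=\int\rho_jw,\qquad \beta_j:=\int\rho_j\Big(H_j+\sum_{i\ne j}U_i\Big).
\]
Given $\eta>0$, let $K$ be as in Lemma \ref{inter}. We say that $i$ \emph{lies over} $j$, and write $i\succ j$, if $i\neq j$ and $\eps_i+d(x_i,x_j)\le K\eps_j$. The definition of $I_{ij}$ shows that
\begin{equation}\label{over}
i\succ j\quad\Longrightarrow\quad a_i\le C_Ka_jI_{ij}.
\end{equation}
In particular, $i\succ j$ implies $\eps_i<\eps_j$ when $\Theta$ is small. So Lemma \ref{inter} applies to every pair in at least one order. Together with (B1), it gives
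\begin{equation}\label{ab}
\alpha_j\asymp a_j,\qquad C^{-1}(\theta_j-a_j)-o(\theta_j)\le\beta_j\le C(\theta_j-a_j)+o(\theta_j).
\end{equation}

\begin{proposition}\label{exp}
Let $\partial_{j0}$ denote $\partial_0$ acting on $z_j$. Then
\begin{align}
F&=\iota(w)+\sum_j\big(\alpha_j-\tfrac12\beta_j\big)+o(\Theta),\label{F}\\
\partial_{j0}F&=\alpha_j-\beta_j+O\Big(\eta\theta_j+\sum_{i\succ j}I_{ij}\Big)+o(\theta_j).\label{dF}
\end{align}
The constant in the $O$-term does not depend on $\eta$.
\end{proposition}

\begin{proof}
Write $\phi:=\pi_w\Sigma+v$ and $\tilde u:=w-\Sigma$, so that $u=\tilde u+\phi$.

\step{Step 1: The energy.}
The trapezoidal rule is exact for the quadratic part of $J$. So \eqref{I2} gives
\[
J(u)-J(\tilde u)=\tfrac12\big(J'(u)+J'(\tilde u)\big)\phi+o(\Theta).
\]
By \eqref{proj}, $J'(u)\phi=J'(u)\pi_w\Sigma=o(A)$. Since $|\mathcal R(\tilde u)|\le C(1+\sum_i\Gamma_i)^{P-2}\omega$, formulas \eqref{grad} and \eqref{I2} give $J'(\tilde u)\phi=o(\Theta)$. It remains to expand $J(\tilde u)$. We have
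\[
\tfrac12\|\tilde u\|^2=\tfrac12\|w\|^2-\ip w\Sigma+\tfrac12\sum_j\Big(\int\rho_j\delta_j+\beta_j\Big).
\]
Up to an error controlled by \eqref{I2},
\[
\Phi(\tilde u)=\Phi(w)-f(w)\Sigma\ \text{ on }M_0,\qquad
\Phi(\tilde u)=\Phi(\delta_j)+\rho_j\Big(H_j+\sum_{i\ne j}U_i-w\Big)\ \text{ on }M_j .
\]
The integral of the second expression over $M\setminus M_j$ is $o(\theta_j)$, by \eqref{I1}. The integral of the first one over $M_j$ is $O(\int_{M_j}D_j)=o(a_j)$, because $M_j\subset B(x_j,C\sqrt{\eps_j})$. Thus (B2) yields
\[
J(\tilde u)=J(w)-J'(w)\Sigma+kS+\sum_j\big(\alpha_j-\tfrac12\beta_j\big)+o(\Theta).
\]
As $\nabla J(w)\in E$ tends to zero, $J'(w)\Sigma=o(A)$. This proves \eqref{F}.

\step{Step 2: The derivative.}
We have $\partial_{j0}u=-Z_{j0}+\pi_wZ_{j0}+\partial_{j0}v$. By \eqref{proj}, $J'(u)\pi_wZ_{j0}=o(a_j)$. Differentiating the orthogonality conditions, we get
\[
J'(u)\partial_{j0}v=-\sum_lc_{jl}\ip{\partial_{j0}Z_{jl}}{v}=O(\theta_j^2).
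\]
Therefore, by \eqref{grad},
\[
\partial_{j0}F=-\ip{\phi}{Z_{j0}}+\int Z_{j0}\mathcal R(u)+o(\theta_j).
\]
By \eqref{N2}, \eqref{negl} and \eqref{I1}, the integral equals $\int_{M_j}Z_{j0}f'(\delta_j)(u+\delta_j)+o(\theta_j)$. The difference $Z_{j0}-\partial_0\delta_j$ is $O(D_j)$ on $M$ and $o(D_j)$ on cores. So, by \eqref{theta}, we may replace $Z_{j0}f'(\delta_j)$ by $\partial_0\rho_j$. By \eqref{near} and \eqref{I1}, we may then extend the integral to $M$. The terms containing $\phi$ cancel, and we are left with
\[
\partial_{j0}F=\int\partial_0\rho_j\Big(w-H_j-\sum_{i\ne j}U_i\Big)+o(\theta_j).
\]
The functions $w$ and $H_j$ are almost constant on cores, and the integrals of $\partial_0\rho_j$ and $\rho_j$ agree up to $o(a_j)$. For the terms $U_i$ we use Lemma \ref{inter}, unless $i\succ j$. In that case we bound them by $CI_{ij}$. This proves \eqref{dF}.
\end{proof}

\section{A Palais--Smale sequence just above the bubbling level}\label{sec:PS}

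We give $X\times(0,1)$ the metric $\eps^{-2}(g+d\eps^2)$. For a sequence of parameters $(w,\z)$ with $k$ fixed, we pass to subsequences without comment, and we denote limits by a bar.

\begin{proposition}\label{PS}
If $k$ is a large power of $2$, there is a sequence $(w,\z)$ along which
\[
F\to\tau\in\Big(0,\frac C{\log k}\Big],\qquad |\nabla F|\to0,
\]
and which satisfies $\bar\iota+\bar A\le C\tau$ and $\bar\theta_j\le C\bar a_j$ for all $j$.
\end{proposition}

\begin{proof}
We choose first $\eta$, then $K$, and then a number $\lambda>0$ so small that all terms $o(1)$ below are less than $\eta$. These choices do not depend on $k$.

\step{Step 1: A penalized functional.}
By \eqref{ab} and \eqref{F},
\begin{equation}\label{upper}
F\le\iota(w)+CA-C^{-1}\Theta .
\end{equation}
Let $\Pi(A):=\lambda^{-1}\max\{A-\lambda,0\}^2$ and $\widetilde F:=F-\Pi(A)$. If $\iota(w)<\lambda$ and $\widetilde F\ge0$, then \eqref{upper} gives $A\le C\lambda$, and hence $\Theta\le C_1\lambda$, with $C_1$ independent of $\lambda$. We consider $\widetilde F$ on
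\[
\Omega:=\{(w,\z):\iota(w)<\lambda,\ \Theta<2C_1\lambda\}.
\]
Consider a path of finite length in $\{\widetilde F\ge0\}$ along which $\iota$ stays away from $\lambda$. It remains in a compact subset of $\Omega$, because each $\eps_j$ is bounded below and $a_jt_j\le\Theta\le C_1\lambda$.

\step{Step 2: A compact family on which $\widetilde F$ is positive.}
Let $k=2^N$. We use the compact manifold $\mathcal S$, the group $\mathfrak G$ and the maps $p_j=(p_j',p_j''):\mathcal S\to\R^\ell\times\R$ defined in the Appendix. They satisfy $|p_j|<1$ and $|p_i-p_j|\ge4^{-N}$. Fix an embedding $\varphi$ of the closed unit ball of $\R^\ell$ into $X$. For small $r>0$, define $\z:\mathcal S\to(X\times(0,1))^k$ by
\[
x_j:=\varphi(p_j'),\qquad a_j:=r^{\exp(4^{N+1}p_j'')}.
\]
This map is equivariant. For $i\ne j$, either $|p_i'-p_j'|\ge4^{-N}/2$, or $\min\{a_i,a_j\}\le\max\{a_i,a_j\}^3$. In both cases $I_{ij}\le C_kA^2$. Hence $\Theta\le A+C_kA^2$. By \eqref{ab} and \eqref{F}, if $r$ is small there is $\tau_0>0$ such that $\widetilde F\ge\tau_0$ on $\{\iota<\lambda\}\times\z(\mathcal S)$.

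\step{Step 3: A set on which $\widetilde F$ is small.}
Take a smooth triangulation of $\overline X$, and send its vertices to points of $\R^{\ell-1}$ in general position. This defines a piecewise linear map $\mathsf p:\overline X\to\R^{\ell-1}$. Each fiber of $\mathsf p$ meets each simplex in at most a segment. So each fiber is covered by $C$ curves of length at most $C$.

Fix $w_0$ with $\iota(w_0)=0$. Let $\mathcal Y$ be the set of points $(w_0,\z)\in\Omega$ for which $(\mathsf p(x_j),\eps_j)\in\R^\ell$ does not depend on $j$. For such a point, $k'\ge k/C$ of the centers lie on one curve. We number them in order along it. Then $\sum_id(x_i,x_{i+l})\le Cl$ for each $l$, and the Cauchy--Schwarz inequality gives
\[
\sum_{i\ne j}\frac1{d(x_i,x_j)}\ge\sum_{l=1}^{k'-1}\frac{(k'-l)^2}{Cl}\ge C^{-1}k^2\log k .
\]
All scales are equal, and $d(x_i,x_j)\ge\eps$ because $I_{ij}$ is small. Therefore $I_{ij}\ge C^{-1}a^2/d(x_i,x_j)$. By \eqref{upper},
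\[
\widetilde F\le Cka-C^{-1}(ka)^2\log k<\tau_k:=\frac{C'}{\log k}\qquad\text{on }\mathcal Y .
\]

\step{Step 4: The minimax argument.}
Let $\chi(w):=\max\{1-2\iota(w)/\lambda,0\}$. We claim that there is a sequence in $\Omega$ along which
\begin{equation}\label{slope}
\widetilde F\to\tau\in[\tau_0/2,2\tau_k],\qquad |\nabla_\z\widetilde F|+\chi(w)|\nabla_w\widetilde F|\to0 .
\end{equation}
If not, the usual pseudogradient construction, followed by averaging over $\mathfrak G$, gives a bounded, locally Lipschitz, equivariant vector field on $\Omega$ with the following properties. Its $w$-component vanishes where $\iota\ge\lambda/2$. The function $\widetilde F$ is nondecreasing along it, and increases at a uniform rate on $\{\tau_0\le\widetilde F\le\tau_k\}$.

By Step 1, the flow of this field exists for all positive times on the family of Step 2. After a finite time it carries that family into $\{\widetilde F\ge\tau_k\}$. We apply Lemma \ref{BU} with $\mathcal O=\{\iota<\lambda\}$ and with the components $(\mathsf p(x_j),\eps_j)$. It shows that the deformed family meets $\mathcal Y$. This contradicts Step 3.

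\step{Step 5: There are no towers.}
We may assume that the order of the scales and the relation $\succ$ are constant along the sequence. Since $\partial_{j0}A=a_j$, \eqref{dF} and \eqref{slope} give
\begin{equation}\label{balance}
\bar\beta_j=\bar\alpha_j-\Pi'(\bar A)\bar a_j+O\Big(\eta\bar\theta_j+\sum_{i\succ j}\bar I_{ij}\Big).
\end{equation}
Suppose that the last sum vanishes for some $j$. Then \eqref{ab} and $\Pi'\ge0$ give $\bar\theta_j\le C\bar a_j+C\eta\bar\theta_j$, so
\begin{equation}\label{bound}
\bar\theta_j\le C\bar a_j .
\end{equation}
We show that the sum vanishes for every $j$. Otherwise, among the pairs $i\succ j$ with $\bar I_{ij}>0$, choose one for which $\eps_i$ is smallest. Every bubble that lies over $i$ has a smaller scale, so \eqref{bound} holds for $i$. With \eqref{over}, we obtain
\[
\bar I_{ij}\le\bar\theta_i\le C\bar a_i\le C_K\lambda\,\bar I_{ij}.
\]
This is impossible for $\lambda$ small. Hence \eqref{bound} holds for all $j$.

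\step{Step 6: The penalty is inactive.}
We insert \eqref{balance} in \eqref{F}, and use \eqref{bound} and $A\Pi'(A)\ge2\Pi(A)$. This gives
\[
\tau=\bar\iota+\tfrac12\sum_j\bar\alpha_j+\tfrac12\bar A\,\Pi'(\bar A)-\Pi(\bar A)+O(\eta\bar A)\ \ge\ \bar\iota+C^{-1}\bar A .
\]
Since $\tau\le2\tau_k$, for $k$ large we have $\bar A<\lambda$ and $\bar\iota<\lambda/4$. So $\widetilde F=F$ near the points of the sequence, and $\chi\ge\frac12$ at them. The proposition now follows from \eqref{slope}.
\end{proof}

\section{A criterion for the existence of infinitely many nodal solutions}\label{sec:crit}

\begin{theorem}\label{abstract}
Assume that \eqref{strict} holds or that $M$ is conformally equivalent to $B_b$. If $M$ admits a family of bubbles of either type, then the conclusion of Theorem \ref{main} holds, with the value of $S$ that corresponds to that type.
\end{theorem}

\begin{proof}
Fix a large $k=2^N$. Take the sequence given by Proposition \ref{PS}, and the corresponding functions $u$.

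\step{Step 1: The limit solves the problem.}
A dot denotes a derivative with respect to the parameters. Recall that $u-w\perp E_w$. If we vary only $z_j$, then $\ip e{\dot u}=0$. By \eqref{proj} and the orthogonality conditions on $v$,
\[
\dot F=-\sum_lc_{jl}\ip{Z_{jl}}{\dot U_j}+O\big(\Theta\,|\dot z_j|\max_{i,l}|c_{il}|\big).
\]
We choose the index $j$ of the largest multiplier. Since the Gram matrix of the $Z_{jl}$ is uniformly invertible, we conclude that all $c_{jl}\to0$.

If we vary only $w$, then $\ip e{\dot u}=\ip e{\dot w}-\ip{\dot\pi_we}{u-w}$. Hence
\[
\dot F=\ip e{\dot w}+O\Big(\Big(A\|e\|+\sum_{j,l}|c_{jl}|\Big)|\dot w|\Big).
\]
When \eqref{strict} holds, Lemma \ref{ground}$(iii)$ gives $e\to0$.

By \eqref{proj}, and since $k$ is fixed, $u$ is bounded in $H^1(M)$. Its weak limit $\bar u$ satisfies $\nabla J(\bar u)=\bar e$ and
\begin{equation}\label{L1}
\int|\bar u-\bar w|\le C\bar A\le C\tau .
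\end{equation}
On the cap, Lemma \ref{ground}$(iv)$ gives $\bar e=0$. So in both cases $\nabla J(u)\to0$ and $\bar u$ solves \eqref{P}.

\step{Step 2: The energy of the limit.}
Let $\mathcal I:=\{j:\bar a_j>0\}$. For $j\in\mathcal I$, the parameter $z_j$ converges in $X\times(0,1)$. For $j\notin\mathcal I$ we have $\theta_j\to0$.

Let $\Sigma'$ and $\omega'$ be the sum and the weight associated with the bubbles $j\notin\mathcal I$ alone; both are zero if there are none. Then $\omega\le\omega'+\sum_{j\in\mathcal I}\Gamma_j$, and $\|\omega'\|\to0$ by \eqref{key}. So $|u+\Sigma'|\le C\omega'+O(1)$ along the sequence. Since $\Sigma'\rightharpoonup0$, it follows that $u+\Sigma'\to\bar u$ strongly in $L^p(M)$ and in $L^q(\partial M)$.

The bubbles in $\Sigma'$ are asymptotically orthogonal. We apply the Brezis--Lieb lemma to $J(u)-\frac12J'(u)u=\int(\frac12-\frac1P)uf(u)$ and obtain
\[
\mu_1(M)+kS+\tau=J(\bar u)+(k-|\mathcal I|)S .
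\]
That is, $J(\bar u)=\mu_1(M)+|\mathcal I|S+\tau$.

\step{Step 3: The limit changes sign.}
If $\mathcal I$ were empty, \eqref{L1} would give $\bar u=\bar w$. Then $\tau>0$ would be a critical value of $\iota$, which Lemma \ref{ground} excludes. So there is $j\in\mathcal I$. By \eqref{near},
\[
\int D_j^{P-1}u=-\int D_j^{P-1}\delta_j+O(\theta_j)\le-C^{-1}.
\]
This inequality passes to the limit. Since $\int D_j^{P-1}\le Ca_j$, we get $\min\bar u\le-1/(C\tau)$. On the other hand, $\bar u$ is positive somewhere, by \eqref{L1}.

Finally, we let $k\to\infty$. Then $\tau\to0$, and a subsequence of $\bar w$ converges to a ground state.
\end{proof}

\section{The bubbles and the test function}\label{sec:test}

\subsection{Interior bubbles}

\begin{proposition}\label{interior}
If $n\le9$ or $M$ is locally conformally flat, then $M$ admits a family of bubbles of interior type.
\end{proposition}

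\begin{proof}
We choose metrics $g_x=\Lambda_x^{4/(n-2)}g$ with $\Lambda_x(x)=1$, depending smoothly on $x\in M$, as follows. In the locally conformally flat case, $g_x$ is flat near $x$ and $\nabla\Lambda_x(x)=0$. By Liouville's theorem this determines $\Lambda_x$ near $x$. We let $r$ be the Euclidean distance from $x$ in the flat coordinates.

If $n\le9$, we extend $g$ beyond $\partial M$ and use conformal normal coordinates \cite{LP}. Thus, if $r$ is the $g_x$-distance from $x$, then $R_{g_x}=O(r^2)$ and the volume density is $1+O(r^{n+2})$.

In both cases we extend $\Lambda_x$ and $r^2$ as smooth positive functions away from the diagonal. Then
\[
\delta_z:=\Lambda_x\Big(\frac\eps{\eps^2+r^2}\Big)^{\frac{n-2}2}
\]
is a profile. Its integrals satisfy (B2) with an error $O(\eps^n+(\eps/d_x)^{n-1})=o(at_z)$.

Write $H_z=\G\mathcal E$. In the interior, $\mathcal E=O(a)$ in the locally conformally flat case. If $n\le9$, then $\mathcal E=O(a(\eps+r)^{4-n})+O(a)$, because the Euclidean bubble is radial. So the interior part of $\mathcal E$ contributes $O(a\eps^{-\beta})$ to $H_z$. Here $\beta=\frac14$ in the first case and $\beta=\max\{n-6,\frac14\}$ in the second. Since $\beta<\frac{n-2}2$, this contribution is $o(1)$. This is where the bound $n\le9$ is needed.

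On $\partial M$, Taylor's formula for the distance to the boundary gives $\partial_\nu(r^2/2)=d_x+O(r^2)$. Hence
\[
\mathcal E=f(\delta_z)-\partial_\nu\delta_z=(n-2+o(1))\Lambda_x\,a\,d_x(\eps^2+r^2)^{-\frac n2}+O(ar^{2-n})\qquad\text{on }\partial M .
\]
The last term contributes $O(a\,d_x^{5/2-n})=o(t_z)$ to $H_z$. The first term is positive. By \eqref{green}, its Green potential is $O(a\,d_x^{2-n})$ on $M$. It is comparable to $a\,d_x^{2-n}$ at $x$, and its oscillation on cores is $o(a\,d_x^{2-n})$. This proves (B1).
\end{proof}

\subsection{Coordinates near an umbilic boundary}

\begin{lemma}\label{coord}
Let $n\ge7$ and $s\ge2$. Each $x\in\partial M$ has a metric $g_x=\Lambda_x^{4/(n-2)}g$, with $\Lambda_x(x)=1$, and coordinates $y=(y',y_n)$ centered at $x$, in which $\partial M=\{y_n=0\}$ is totally geodesic and
\[
g_x=dy_n^2+\exp(\hh)_{ij}\,dy_i\,dy_j\quad(i,j<n),\qquad \operatorname{tr}\hh=O(|y|^{n+2}).
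\]
\begin{itemize}
\item[$(a)$] If $s\ge3$, then $\hh=O(y_n^{\min\{s,n\}})$, and these data depend smoothly on $x$, up to a rotation of $y'$.
\item[$(b)$] If $s<n$, there is a point $x$ at which
\[
\hh_{ij}=y_n^s\AAA_{ij}-\tfrac13\overline W_{ikjl}\,y_ky_l+O(|y|^{s+1}),\qquad(\AAA,\overline W)\ne0 .
\]
Here $\AAA$ is trace-free, and $\overline W$ is the Weyl tensor of $\partial M$ at $x$, which vanishes if $s\ge3$.
\end{itemize}
\end{lemma}

\begin{proof}
By the Gauss equation, the Weyl tensor of an umbilic boundary is the trace-free part of the restriction of $W_g$. So $\partial M$ is locally conformally flat if $s\ge3$. In that case we choose $\Lambda_x$ on $\partial M$ so that the induced metric is flat near $x$ and the tangential gradient of $\Lambda_x$ vanishes at $x$. If $s=2$, we use conformal normal coordinates on $\partial M$.

We extend $y'$ to Fermi coordinates. Multiplying the metric by $\exp(2y_n^j\varphi(y'))$ adds $2(n-1)jy_n^{j-1}\varphi+O(y_n^j)$ to $\partial_n\operatorname{tr}\hh$. So we can choose the normal derivatives of $\Lambda_x$ one at a time to obtain $\partial_n\operatorname{tr}\hh=O(y_n^{n+1})$. In particular the boundary becomes minimal, hence totally geodesic, and $\partial_n\hh=0$ on it.

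Suppose that $\hh=y_n^j\AAA(y')+O(y_n^{j+1})$ with $2\le j\le n$. Then, for $i,l<n$,
\[
W_{inln}=-\frac{n-3}{2(n-2)}\,j(j-1)\,y_n^{j-2}\AAA_{il}(y')+O(y_n^{j-1}).
\]
Now $(a)$ follows by induction on $j$. For $(b)$, we take a point with $\nabla^{s-2}W_g(x)\ne0$. At such a point $\hh$ cannot be $O(|y|^{s+1})$.
\end{proof}

In these coordinates, $R_{g_x}=\partial_i\partial_j\hh_{ij}+O(|\hh||\partial^2\hh|+|\partial\hh|^2+|y|^n)$. For every model solution $V=\Upsilon_{\xi,\eps}$, the tensor $\partial_iV\partial_jV-c_n\partial_i\partial_j(V^2)$ is a multiple of the identity. Integrating by parts in $y'$, we see that
\begin{equation}\label{first}
\int\big(-\hh_{ij}\partial_iV\partial_jV+c_n\partial_i\partial_j\hh_{ij}V^2\big)\,dy=O(\eps^{n-2})
\end{equation}
on a fixed coordinate half-ball, for $|\xi|\le\eps$. The same bound holds for the derivatives $\eps\partial_\xi$ and $\eps\partial_\eps$ of this integral. In other words, the energy of a bubble has no term that is linear in $\hh$. We fix a cut-off function $\chi(|y|)$ that is equal to $1$ near $0$.

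\subsection{Boundary bubbles}

\begin{proposition}\label{boundary}
If $n\ge10$ and $4s>n-2$, then $M$ admits a family of bubbles of boundary type.
\end{proposition}

\begin{proof}
Let $\sigma$ be the least integer with $4\sigma>n-2$. Then $3\le\sigma\le s$ and $2\sigma<n-2$. By Lemma \ref{coord}$(a)$, $\hh=O(y_n^\sigma)$ at every $x\in\partial M$. In the coordinates at $x$, set
\[
V_{\xi,\eps}:=\chi\Lambda_x\Upsilon_{\xi,\eps}+(1-\chi)\eps^{\frac{n-2}2},\qquad V_z:=V_{0,\eps},\qquad \widetilde U_z:=\G f(V_z),\qquad \widetilde Z_l:=\partial_l\widetilde U_z .
\]
Both $V_z$ and $\widetilde U_z$ are profiles.

\step{Step 1: A correction.}
We look for $\delta_z=\widetilde U_z+\psi$ such that
\begin{equation}\label{corr}
\nabla J(\delta_z)=\sum_lc_l\widetilde Z_l,\qquad \ip\psi{\widetilde Z_l}=0 .
\end{equation}
We use the norm $\sup|\psi|/D_z$. Since $\widetilde U_z\asymp D_z$, these equations are smooth in $z$ and in small $\psi$, with uniform bounds. Their linearization is uniformly invertible, by Lemma \ref{one} with $\omega=\Gamma_z$. By \eqref{kato}, the residual $\nabla J(\widetilde U_z)=\G(f(V_z)-f(\widetilde U_z))$ is $o(D_z)$, and so are its derivatives $\partial^\alpha$. The implicit function theorem gives a solution with $\partial^\alpha\psi=o(D_z)$ for every $\alpha$. Thus $\delta_z$ is a profile.

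\step{Step 2: The size of the correction.}
Let $r:=d(x,\cdot)$, and write $\nabla J(V_{\xi,\eps})=\G\mathcal E$. For $|\xi|\le\eps$,
\[
\mathcal E=O\big(a(\eps+r)^{\sigma-n}\big)\ \text{ in the interior},\qquad \mathcal E=O(a)\ \text{ on }\partial M .
\]
The same bounds hold for $\eps\partial_\xi\mathcal E$ and $\eps\partial_\eps\mathcal E$. The image of this bound under $\G$ is a potential $\omega\asymp a(\eps+r)^{\sigma+2-n}$, and $|\widetilde U_z-V_z|\le C\omega$. Hence the residual in Step 1 is $O(\omega)$.

We write $f(\delta_z)-f(\widetilde U_z)$ as a multiple of $\psi$ and apply Lemma \ref{one} with this $\omega$. We obtain $|\delta_z-V_z|\le C\omega$. Since $2\sigma<n-2$,
\begin{equation}\label{quad}
\int\omega\big(|\mathcal E|+\eps|\partial_\xi\mathcal E|+\eps|\partial_\eps\mathcal E|\big)+\int D_z^{P-2}\omega^2\le C\eps^{2\sigma}.
\end{equation}

\step{Step 3: The multipliers and the energy.}
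Let $\zeta$ be any of the functions $\eps\partial_\xi V_{\xi,\eps}$ and $\eps\partial_\eps V_{\xi,\eps}$ at $\xi=0$. By \eqref{first},
\[
J(V_z)=S+O(\eps^{2\sigma}),\qquad J'(V_z)\zeta=O(\eps^{2\sigma}).
\]
The functional $J''(V_z)[\zeta,\cdot]$ is integration against the corresponding derivative of $\mathcal E$. Since $\delta_z\asymp V_z\asymp D_z$, Taylor's formula and \eqref{quad} give
\[
J'(\delta_z)\zeta=J'(V_z)\zeta+J''(V_z)[\zeta,\delta_z-V_z]+O\Big(\int D_z^{P-2}\omega^2\Big)=O(\eps^{2\sigma}).
\]
The matrix $\ip{\widetilde Z_l}\zeta$ converges to an invertible one, so $c_l=O(\eps^{2\sigma})$. Likewise,
\[
J(\delta_z)-J(V_z)=\tfrac12\big(J'(\delta_z)+J'(V_z)\big)[\delta_z-V_z]+O\Big(\int D_z^{P-2}\omega^2\Big)=O(\eps^{2\sigma}).
\]
Now $\eps^{2\sigma}=o(a)$. By \eqref{corr}, $H_z=-\sum_lc_l\widetilde Z_l=o(1)$ uniformly on $M$, which is (B1). The integral in (B2) equals $J(\delta_z)-\frac12J'(\delta_z)\delta_z=S+o(a)$.
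\end{proof}

\subsection{The test function}

\begin{proposition}\label{test}
Let $n\ge7$ and $2\le s\le\frac{n-2}2$. There are $x\in\partial M$, $c>0$ and, for small $\eps$, functions $u_\eps$ with $0\le u_\eps\le CD_{(x,\eps)}$ and $\|u_\eps\|\asymp\|u_\eps\|_{L^p(M)}\asymp1$, such that
\[
\max_{t>0}J(tu_\eps)\le\mu_1(B_b)-c\,\eps^{2s}.
\]
\end{proposition}

\begin{proof}
We take $x$ as in Lemma \ref{coord}$(b)$, and we shear the bubble on each slice $\{y_n=\text{const}\}$. With a constant $\varphi_0$ to be chosen, let
\[
\varphi:=y_n^s,\qquad \psi:=\tfrac12(\varphi+\varphi_0\eps^s),\qquad V:=\Upsilon_{0,\eps},\qquad u_\eps:=\chi\Lambda_xV\big(e^{\psi(y_n)\AAA/2}y',y_n\big).
\]
The shear preserves the volume of each slice. So the two nonlinear integrals of $u_\eps$ differ from those of $V$ by $O(\eps^{n-1})$. It therefore suffices to show that
\[
\Delta Q:=Q(u_\eps)-\int_{\R^n_+}|\nabla V|^2\,dy\le-c\,\eps^{2s}.
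\]

We expand $\Delta Q$ in powers of $\hh$ and $\psi\AAA$. The linear terms are $O(\eps^{n-2})$, by \eqref{first} and because $\AAA$ is trace-free. In the quadratic terms we may replace $\hh$ by its part of degree $s$. The total error is
\[
O(\eps^{n-2})+O\Big(\int(\eps+|y|)^{2s-1}\chi V^2\,dy\Big)=O\big(\eps^{n-2}+\eps^{2s+1}|\log\eps|\big).
\]
What remains is an $O(n-1)$-invariant quadratic form in $(\AAA,\overline W)$. It has no mixed term, since all traces of $\overline W$ vanish.

The part $\mathsf w$ of $\hh$ that comes from $\overline W$ is divergence-free and satisfies $\mathsf w_{ij}y_j=0$. So it contributes only through the scalar curvature, by the amount $-\frac{c_n}4\int|\partial\mathsf w|^2V^2dy\le-c|\overline W|^2\eps^4$.

To compute the part that is quadratic in $\AAA$, we take $\hh=\varphi\AAA$. Then the scalar curvature is $-\frac14\varphi'^2|\AAA|^2$. Put $L^2:=\eps^2+(y_n-T\eps)^2$. The integrals over a slice are beta integrals:
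\begin{gather*}
\mathsf I:=\int V^2\,dy'=C\eps^{n-2}L^{3-n},\qquad \int|\nabla'V|^2\,dy'=c_n(n-1)(n-3)\frac{\mathsf I}{L^2},\\
\int(\AAA y'\cdot\nabla'V)^2\,dy'=2c_n|\AAA|^2\,\mathsf I .
\end{gather*}
In the sheared variables, the normal derivative is $\partial_nV+\frac12\psi'\AAA y'\cdot\nabla'V$, and the tangential energy density is $\nabla'V\cdot e^{(\psi-\varphi)\AAA}\nabla'V$. So the quadratic term is
\[
c_n|\AAA|^2\int_0^{r_0}\mathsf I\Big(\frac{\psi'^2}2+\frac{(n-3)(\psi-\varphi)^2}{2L^2}-\frac{\varphi'^2}4\Big)dy_n ,
\]
where $r_0>0$ is fixed. We substitute $y_n=\eps(t+T)$, and write $\hat\varphi:=(t+T)^s$ and $d\varsigma:=(1+t^2)^{\frac{1-n}2}dt$. This term becomes a positive multiple of
\begin{equation}\label{poinc}
|\AAA|^2\eps^{2s}\int_{-T}^{r_0/\eps-T}\big((n-3)(\hat\varphi-\varphi_0)^2-(1+t^2)\hat\varphi'^2\big)\,d\varsigma .
\end{equation}

If $2s=n-2$, then $s\ge3$ and $\AAA\ne0$. We take $\varphi_0=0$. The integral equals $-(s-1)^2|\log\eps|+O(1)$, which dominates the error.

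If $2s<n-2$, the integral converges as $\eps\to0$. Let $\varphi_0$ and $t_0$ be the means of $\hat\varphi$ and of $t$ for the measure $\varsigma$ on $(-T,\infty)$, and let $|\varsigma|$ be its mass. We have $\int_r^\infty t\,d\varsigma=\frac1{n-3}(1+r^2)^{\frac{3-n}2}$, so $t_0>0$. As in \cite{Cac}, the Cauchy--Schwarz inequality gives
\begin{align*}
\int(\hat\varphi-\varphi_0)^2d\varsigma
&\le\frac1{|\varsigma|}\iint_{t<t'}(t'-t)\int_t^{t'}\hat\varphi'(r)^2\,dr\,d\varsigma(t)\,d\varsigma(t')\\
&=\int_{-T}^\infty\hat\varphi'(r)^2\int_r^\infty(t-t_0)\,d\varsigma(t)\,dr
<\frac1{n-3}\int(1+t^2)\hat\varphi'^2\,d\varsigma .
\end{align*}
So the limit of the integral in \eqref{poinc} is negative, whatever the value of $T$.
\end{proof}

\begin{corollary}\label{HLcor}
Inequality \eqref{strict} holds unless $M$ is conformally equivalent to $B_b$.
\end{corollary}

\begin{proof}
Suppose first that $2s\le n-2$. For $s=1$ and $s=2$, the inequality is proved in \cite{HL} and \cite[Sections 4 and 5]{CRS}. For $s\ge3$ it follows from Proposition \ref{test}.

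Suppose now that $2s>n-2$, and let $d:=\lfloor\frac{n-2}2\rfloor$. At distance $r$ from any boundary point, the Weyl tensor is $o(r^{d-2})$ and the trace-free second fundamental form is $o(r^{d-1})$. Under this condition the statement is proved in \cite[Section 3]{CRS}, provided that the positive mass theorem for manifolds with a half-space end holds, together with its rigidity statement. That theorem is due to \cite{ABL} when $n\le7$ or the manifold is spin. In general it follows from \cite{BW} by doubling; see \cite[Section 2]{GKMW}.
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{least}}

Theorem \ref{main} follows from Theorem \ref{abstract} and Corollary \ref{HLcor}. The family of bubbles is given by Proposition \ref{interior} in cases $(a)$ and $(b)$, and by Proposition \ref{boundary} in the remaining case.

For Theorem \ref{least} we may assume that $s\ge2$, since the case $s=1$ is proved in \cite{CPP1,CPP2}. Proposition \ref{test} gives \eqref{strict}, so there is a positive solution $w$ with $J(w)=\mu_1(M)$. We use the criterion of \cite[Corollary 2.9]{CPP1} for $b\ge0$, and of \cite[Corollary 5.2]{CPP2} for $b<0$. It states that, under \eqref{strict}, $\mu_2(M)$ is attained by a nodal solution if there are linearly independent functions $w,u\ge0$ with
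\[
J(r_1w-r_2u)<\mu_1(M)+\mu_1(B_b)\qquad\text{for all }r_1,r_2\ge0 .
\]

We take $u=u_\eps$. Since $u_\eps\rightharpoonup0$, we have $\|r_1w-r_2u_\eps\|_{L^p(M)}\ge C^{-1}(r_1+r_2)$ for small $\eps$. As $p>q>2$, it follows that $J(r_1w-r_2u_\eps)\le0$ when $r_1+r_2$ exceeds a constant independent of $\eps$. For bounded $r_1,r_2$ we use $\ip w{u_\eps}=\int f(w)u_\eps$ and obtain
\begin{align*}
J(r_1w-r_2u_\eps)&\le J(r_1w)+J(r_2u_\eps)+C\int\big(u_\eps+u_\eps^{P-1}\big)\\
&\le\mu_1(M)+\mu_1(B_b)-c\,\eps^{2s}+C\eps^{\frac{n-2}2}.
\end{align*}
Since $4s<n-2$, the criterion is satisfied for small $\eps$. \qed

\begin{remark}[The remaining cases]
If $n=4s+2$, the gain $\eps^{2s}$ due to the curvature and the cost $\eps^{(n-2)/2}$ of the interaction with the ground state have the same order. For $n=6$, interior bubbles avoid this resonance. For $n=10,14,\dots$, our arguments do not decide whether a nodal solution exists when $s=\frac{n-2}4$. Nor do they decide whether there are infinitely many when $n\ge10$, $4s<n-2$ and $M$ is not locally conformally flat.
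\end{remark}

\appendix
\section{A Borsuk--Ulam theorem with parameters}

Let $k=2^N$, and let $\mathfrak G$ be the automorphism group of the complete rooted binary tree with leaves $1,\dots,k$. It has order $2^{k-1}$, and it acts on $k$-tuples by permuting the leaves. Let $\mathcal S$ be the set of maps $v$, from the vertices other than the root to the unit sphere $\mathbb S^\ell$, that take opposite values at siblings. Thus $\mathcal S$ is a product of $k-1$ spheres.

The group $\mathfrak G$ acts freely on $\mathcal S$. Indeed, among the vertices moved by an automorphism, one of least depth is sent to its sibling. For a leaf $j$, define
\[
p_j(v)=(p_j'(v),p_j''(v)):=\sum_{i=1}^N4^{-i}\,v(j_i)\in\R^\ell\times\R,
\]
where $j_i$ is the vertex of depth $i$ on the path from the root to $j$. The map $v\mapsto(p_j(v))_j$ is equivariant. Moreover, $|p_j|<1$, and $|p_i-p_j|\ge4^{-N}$ for $i\ne j$.

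\begin{lemma}\label{BU}
Let $\mathcal O$ be a finite-dimensional manifold without boundary, and let $w_0\in\mathcal O$. Let
\[
(\Psi_t,W_t):\mathcal S\times\mathcal O\to(\R^\ell)^k\times\mathcal O,\qquad t\in[0,1],
\]
be a homotopy in which $\Psi_t$ is $\mathfrak G$-equivariant and $W_t$ is $\mathfrak G$-invariant. Assume that $W_t(v,w)=w$ if $t=0$ or if $w$ lies outside a fixed compact set. Then there is a point at which $W_1=w_0$ and the $k$ components of $\Psi_1$ coincide.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the quotient of $(\R^\ell)^k$ by its diagonal, so that $\dim\mathcal V=\dim\mathcal S$. The pair $(\Psi_t,W_t)$ induces a map
\[
(\mathcal S/\mathfrak G)\times\mathcal O\to(\mathcal S\times_{\mathfrak G}\mathcal V)\times\mathcal O .
\]
Consider the closed submanifold $(\text{zero section})\times\{w_0\}$, which has complementary dimension. Its preimage stays in a compact set, so the intersection number modulo $2$ does not depend on $t$. To compute it at $t=0$, we deform $\Psi_0$ linearly to $v\mapsto(p_j'(v))_j$.

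Let $v'$ consist of the first $\ell$ coordinates of $v$. The class of $(p_j')_j$ in $\mathcal V$ is a linear function of $v'$. This linear map is injective, because $v'$ can be recovered by comparing the averages of $p_j'$ over the leaves below two siblings. By dimension, it is an isomorphism. So the class vanishes exactly when all values of $v$ are $\pm e_{\ell+1}$, and these zeros are transversal. There are $2^{k-1}$ of them, and they form a single orbit. The intersection number is therefore $1$.
\end{proof}

\end{document}
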